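\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\gm}{\mathbb G_m}
\renewcommand{\O}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\gr}{gr}

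\begin{document}

\title[Integral motives of arithmetic toric varieties]{On integral motives and rationality of arithmetic toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkurjev and Panin proved that the $K$-motive of a smooth projective toric variety over any field is a summand of that of a separable algebra. We determine when the analogous statement holds for integral Chow motives: it does exactly when the torus is retract rational. In the presence of a rational point the motive is then Artin--Tate. We compute it from the fan, and it also detects stable rationality. If the torus is not retract rational, the first K\"unneth projector is not defined over the base field, and zero-cycles are not universally supported on any surface. Applications include Rost nilpotence for all toric varieties with retract rational torus, and the integral Tate conjecture for all toric varieties over finite fields.
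\end{abstract}

\maketitle

\section{Introduction}

Toric varieties over non-closed fields are a natural place to compare homological invariants with rationality. Their birational geometry is subtle, yet their $K$-theory is always simple. Merkurjev and Panin \cite{MP} showed that the $K$-motive of a smooth projective toric variety $X$ is a summand of the $K$-motive of a separable algebra. In particular, the Galois module $K_0(X_{k^s})$ is \emph{invertible}, that is, a direct summand of a permutation module.

Ballard, Duncan and McFaddin \cite{BDM} asked whether this is explained by a full exceptional collection, with an eye toward rationality problems. They constructed collections in many cases, and Wuebben \cite{Wu} has since found collections stable under fan automorphisms on all complex toric Fano varieties. However, such a collection does not force rationality, even in dimension three \cite{BDLM}. Some information about rationality is therefore lost in a decomposition of the derived category or of the $K$-motive. We show that, for retract rationality, the missing information is exactly the grading by codimension.

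Two real varieties illustrate the decompositions we have in mind. The Weil restriction of $\mathbb P^1_{\mathbb C}$ has Chow motive $\mathbf 1\oplus (h(\mathbb C)\otimes\LL)\oplus\LL^2$, matching the algebras $\mathbb R,\mathbb C,\mathbb R$ of its exceptional collection. Summands of sums of twists of \'etale algebras, like this one, are called \emph{Artin--Tate}. The motive of a pointless conic is not Artin--Tate. To accommodate it we also allow Weil restrictions of Severi--Brauer varieties, the geometric counterparts of separable algebras, and speak of motives of \emph{Severi--Brauer type}. Precise definitions are in Section~\ref{sect:descent}.

\begin{question}\label{quest:main}
When does the theorem of Merkurjev and Panin hold for integral Chow motives? That is, which smooth projective toric varieties have a motive of Severi--Brauer type, and which have an Artin--Tate motive?
\end{question}

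For geometrically rational surfaces, Gille related the Artin--Tate property to invertibility of the geometric Picard group \cite{Gi15}. In higher dimension one expects further obstructions from cycles of higher codimension. For toric varieties there are none.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective toric $T$-variety over an arbitrary field $k$, and put $\ol X=X_{k^s}$. The following are equivalent:
\begin{enumerate}
\item $T$ is retract rational;
\item the integral Chow motive $h(X)$ is of Severi--Brauer type;
\item every $\CH^i(\ol X)$ is an invertible Galois lattice;
\item $K_0(\ol X)\simeq\bigoplus_i\CH^i(\ol X)$ as Galois modules.
\end{enumerate}
If $X(k)\neq\emptyset$, they are also equivalent to each of:
\begin{enumerate}\setcounter{enumi}{4}
\item $h(X)$ is Artin--Tate;
\item every Galois-invariant class in $\CH(\ol X\times\ol X)$ comes from $\CH(X\times X)$;
\item the K\"unneth projector onto $\CH^1(\ol X)$ comes from $\CH(X\times X)$;
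\item there is a closed subset $Y\subset X$ of dimension at most $2$ such that $\CH_0(Y_F)\to\CH_0(X_F)$ is surjective for every field extension $F/k$.
\end{enumerate}
\end{thm}

The bound in (8) is sharp (Example~\ref{ex:biquadratic}). When the conditions hold, the Galois structure of every Chow group is given by a formula. Write $D$ for the lattice of invariant divisors on $\ol X$ and $\Z[\Sigma]$ for the Stanley--Reisner ring of its fan. Both are permutation modules.

\begin{thm}\label{thm:formula}
If $T$ is retract rational, there is an isomorphism of graded Galois modules
\[
\CH^*(\ol X)\otimes\Sym^*D\ \simeq\ \Z[\Sigma]\otimes\Sym^*\Pic(\ol X).
\]
Moreover, $T$ is stably rational if and only if every $\CH^i(\ol X)$ is stably permutation. If $X(k)\ne\emptyset$, this holds if and only if $h(X)\oplus N\simeq N'$, where $N$ and $N'$ are finite sums of twists of motives of \'etale algebras.
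\end{thm}

We record several consequences, all valid in every dimension.

\begin{thm}\label{thm:applications}
For smooth projective toric varieties:
\begin{itemize}
\item Rost nilpotence holds whenever the torus is retract rational, with or without a rational point (Corollary~\ref{cor:rost});
\item over a finite field, the Chow groups are free of finite rank and the integral Tate conjecture holds in every codimension (Corollary~\ref{cor:finite});
\item if $X$ is complex and Fano and $G$ is a group of fan automorphisms, then $H^*(X,\Z)$ is a permutation $G$-module if and only if $H^2(X,\Z)$ is invertible (Corollary~\ref{cor:fano}).
\end{itemize}
\end{thm}

Earlier cases of Rost nilpotence include projective homogeneous varieties \cite{CGM} and geometrically rational surfaces \cite{Gi10}. Theorem~\ref{thm:formula} and the last item are integral refinements of the character formula and the permutation question studied by Stembridge \cite{St}.

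The decompositions come from a descent theorem for torsors under invertible tori (Theorem~\ref{thm:descent}), which applies to non-toric varieties as well. It adapts the K\"unneth property of Chow groups, as used by Totaro \cite{To}, so as to allow transfers. The stratification in its proof is the one that computes the class of a quasi-split torus in the Grothendieck ring of varieties \cite{Ro}. Closely related computations for classifying spaces appear in \cite{EG,BM}. In the converse direction we lift correspondences to $K$-theory. The theorem of Merkurjev and Panin then becomes an obstruction to the existence of cycles.

These results fall short of the central question of \cite{BDM}. We construct no new exceptional collections, and we do not decide whether every toric variety has a full exceptional collection of sheaves. Nor do we decide Rost nilpotence when the torus is not retract rational.

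\subsection*{Organization}
Section~\ref{sect:descent} contains the descent theorem and the comparison with $K$-theory. Section~\ref{sect:toric} specializes to toric varieties and proves Theorems~\ref{thm:main} and~\ref{thm:formula}. Section~\ref{sect:examples} gives applications and examples.

\subsection*{Notation}
We fix a field $k$ with separable closure $k^s$ and put $\Gamma=\Gal(k^s/k)$. A bar denotes base change to $k^s$. Smooth schemes are quasi-projective and equidimensional. Chow groups have integral coefficients, and we use their standard properties from \cite{Fu}. For a finite separable extension $E'/E$, the transfer $N_{E'/E}$ is pushforward along $Z_{E'}\to Z$. We write $h(Z)$ for the contravariant Chow motive, $h(E)=h(\Spec E)$, and $\LL$ for the Lefschetz motive, so that $\CH^m(h(Z)\otimes\LL^i)=\CH^{m-i}(Z)$.

\section{Galois descent and algebraic cycles}\label{sect:descent}

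We first recall the lattices and motives that will occur. We then prove the descent theorem, and finish with a necessary condition for a projector to descend.

\subsection{Lattices and motives}
A \emph{$\Gamma$-lattice} is a free abelian group of finite rank with a continuous action of $\Gamma$. It is \emph{permutation} if it has a $\Gamma$-stable basis. A lattice $L$ is \emph{stably permutation} if $L\oplus P\simeq P'$ for permutation lattices $P,P'$. It is \emph{invertible} if it is a direct summand of a permutation lattice. It is \emph{flasque} if $\Ext^1_{\Gamma'}(L,\Z)=0$ for every open subgroup $\Gamma'\subset\Gamma$.

\begin{lem}\label{lem:lattices}
\begin{enumerate}
\item If $L'$ and $L\oplus L'$ are stably permutation, so is $L$.
\item The permutation, stably permutation and invertible lattices are each closed under direct sums, tensor products and symmetric powers.
\item A lattice with a finite $\Gamma$-stable filtration whose quotients are invertible is isomorphic to the direct sum of these quotients.
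\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition. In (2), only symmetric powers of a stably permutation lattice need comment. If $L\oplus P\simeq P'$, then
\[
\Sym^dP'\simeq\Sym^dL\oplus\bigoplus_{j<d}\Sym^jL\otimes\Sym^{d-j}P,
\]
and we conclude by (1) and induction on $d$. For (3), Shapiro's lemma gives $\Ext^1_\Gamma(P,P')=H^1(\Gamma,P^\vee\otimes P')=0$ for permutation lattices. The same vanishing then holds for their summands.
\end{proof}

\begin{defn}
A Chow motive over $k$ is \emph{Artin--Tate} if it is a summand of a finite sum of motives $h(E)\otimes\LL^i$ with $E/k$ finite separable. It is of \emph{Severi--Brauer type} if it is a summand of a finite sum of motives $h(B)\otimes\LL^i$ with $B=R_{A/E}P$. Here $E/k$ is finite separable, $A$ is an \'etale $E$-algebra, $P$ is a Severi--Brauer scheme over $A$, and $B$ is viewed as a $k$-scheme.
\end{defn}

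\begin{lem}\label{lem:motives}
\begin{enumerate}
\item If $N$ is of Severi--Brauer type, every $\CH^i(\ol N)$ is an invertible lattice.
\item The functor $N\mapsto\CH^*(\ol N)$ is an equivalence between Artin--Tate motives and graded invertible lattices.
\item If $N$ is Artin--Tate, then $\CH^i(N)\to\CH^i(\ol N)^\Gamma$ is an isomorphism. Artin--Tate motives are closed under tensor products and under extension of the base field.
\end{enumerate}
\end{lem}

\begin{proof}
For $B$ as in the definition, $\ol B$ is a disjoint union of products of projective spaces. The group $\Gamma$ permutes the monomials in their hyperplane classes, which proves (1). Next,
\[
\Hom(h(E)\otimes\LL^i,\,h(E')\otimes\LL^j)=\CH^{i-j}(\Spec E\otimes_kE').
\]
This group vanishes for $i\ne j$. For $i=j$ it is the group of equivariant maps between the corresponding permutation lattices. Passing to summands gives (2). Part (3) is clear for $h(E)\otimes\LL^i$ and also passes to summands.
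\end{proof}

\subsection{Descent along torsors}
Fix a smooth $k$-variety $B$. Let $E/k$ be finite separable, and let $Z$ and $Y$ be smooth over $B_E$. For $a\in\CH(Z)$ and $b\in\CH(Y)$, put $a\boxtimes b=p_1^*a\cdot p_2^*b$ in $\CH(Z\times_{B_E}Y)$. Let
\[
\Dec(Z,Y)\subset\CH(Z\times_{B_E}Y)
\]
be the graded subgroup generated by the classes $N_{E'/E}(a\boxtimes b)$, where $E'/E$ is finite separable, $a\in\CH(Z_{E'})$ and $b\in\CH(Y_{E'})$.

\begin{defn}
A smooth $B$-scheme $Z$ is \emph{K\"unneth over $B$} if $\Dec(Z_E,Y)=\CH(Z_E\times_{B_E}Y)$ for every finite separable $E/k$ and every smooth $B_E$-scheme $Y$.
\end{defn}

\begin{lem}\label{lem:dec}
Let $Z$ and $Y$ be smooth over $B_E$.
\begin{enumerate}
\item For a morphism $f\colon Z'\to Z$ of smooth $B_E$-schemes, $(f\times1)^*$ maps $\Dec(Z,Y)$ to $\Dec(Z',Y)$. This map is surjective if $f$ is an open immersion, and bijective if $f$ is a vector bundle.
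\item Let $E'/E$ be finite separable and $i\colon Z'\to Z_{E'}$ a closed immersion of smooth $B_{E'}$-schemes. Then $N_{E'/E}\circ(i\times1)_*$ maps $\Dec(Z',Y_{E'})$ to $\Dec(Z,Y)$.
\end{enumerate}
In particular, an open subscheme of a vector bundle over $B$ is K\"unneth over $B$.
\end{lem}

\begin{proof}
Pullback commutes with transfers, and $(f\times1)^*(a\boxtimes b)=f^*a\boxtimes b$. After any extension of scalars, $f^*$ is surjective for an open immersion and bijective for a vector bundle. This gives (1). Flat base change and the projection formula give $(i\times1)_*(a\boxtimes b)=i_*a\boxtimes b$, and (2) follows because transfers compose. The last assertion follows from (1), since $B$ is K\"unneth over itself.
\end{proof}

Recall that a torus is \emph{quasi-split} if it has the form $R_{A/k}\gm$ for an \'etale algebra $A$. Equivalently, its character lattice is permutation.

\begin{prop}[Descent for quasi-split tori]\label{prop:quasisplit}
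Let $Z$ be smooth over $B$, and let $P\to Z$ be a torsor under a quasi-split torus. If $P$ is K\"unneth over $B$, so is $Z$.
\end{prop}

\begin{proof}
We prove by induction on $c$ that every class of codimension $c$ on $Z_E\times_{B_E}Y$ lies in $\Dec(Z_E,Y)$, simultaneously for all $E$ and $Y$. There is nothing to prove for $c<0$. The hypotheses survive finite separable extension, so in the inductive step we may take $E=k$.

Write the torus as $R_{A/k}\gm$ and put $\Omega=\Hom_k(A,k^s)$. The torsor corresponds to a line bundle on $Z_A$. Let $V\to Z$ be the total space of its direct image. Then $\ol V=\bigoplus_{\omega\in\Omega}L_\omega$ is a sum of line bundles permuted by $\Gamma$, and $P\subset V$ is the open set where all coordinates are nonzero.

For $I\subset\Omega$, let $E_I$ be the fixed field of the stabilizer of $I$. The sum $\bigoplus_{\omega\in I}L_\omega$ descends to a subbundle $V_I\subset V_{E_I}$. Let $V_I^\circ\subset V_I$ be the open set where the coordinates in $I$ are nonzero. The map $V_I^\circ\to V$ is an immersion: over $k^s$ it is the inclusion of the disjoint coordinate strata indexed by the $\Gamma$-orbit of $I$. As $I$ runs over the proper subsets of $\Omega$, these strata cover $V\smallsetminus P$.

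Let $z\in\CH^c(V\times_BY)$. Its restriction to $P\times_BY$ lies in $\Dec(P,Y)$. By Lemma~\ref{lem:dec}(1), after subtracting an element of $\Dec(V,Y)$ we may assume that this restriction is zero. By localization, $z$ is then a combination of subvarieties $W$ of $(V\smallsetminus P)\times_BY$.

The generic point of such a $W$ lies in $V_I^\circ\times_BY$ for some $I\ne\Omega$. Hence $W$ is the birational image of a subvariety
\[
W'\subset V_I\times_BY=V_I\times_{B_{E_I}}Y_{E_I},
\]
and $W'$ has codimension $c-|\Omega\smallsetminus I|<c$. Since $V_I$ is a vector bundle over $Z_{E_I}$, homotopy invariance and the inductive hypothesis give $[W']\in\Dec(V_I,Y_{E_I})$. Lemma~\ref{lem:dec}(2) now gives $[W]\in\Dec(V,Y)$.

Thus $\CH^c(V\times_BY)\subset\Dec(V,Y)$. Applying Lemma~\ref{lem:dec}(1) to the vector bundle $V\to Z$ completes the induction.
\end{proof}

\begin{thm}[Descent for invertible tori]\label{thm:descent}
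Let $S$ be a $k$-torus with invertible character lattice. Let $\pi\colon Z\to B$ be smooth, and suppose that $Z$ carries an $S$-torsor $U\to Z$ such that $U$ is $B$-isomorphic to an open subscheme of a vector bundle over $B$. Then $Z$ is K\"unneth over $B$. If $B$ and $Z$ are projective, then $h(Z)$ is a summand of a finite sum
\[
\bigoplus_jh(B_{E_j})\otimes\LL^{i_j},\qquad E_j/k\text{ finite separable}.
\]
\end{thm}

\begin{proof}
Choose a torus $S'$ such that $Q=S\times S'$ is quasi-split. Since $Q$ is open in an affine space, $U\times Q$ is open in a vector bundle over $B$. It is therefore K\"unneth.

The $B$-scheme $U\times S'$ is a retract of $U\times Q$. Pullback along the inclusion is thus surjective on the Chow groups of all fibre products with test schemes $Y$. It preserves $\Dec$ by Lemma~\ref{lem:dec}(1), so $U\times S'$ is K\"unneth. Since $U\times S'\to Z$ is a $Q$-torsor, Proposition~\ref{prop:quasisplit} shows that $Z$ is K\"unneth.

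Now assume that $B$ and $Z$ are projective, and let $n$ be the relative dimension. In $\CH^n(Z\times_BZ)$ we can write
\[
[\Delta_{Z/B}]=\sum_jN_{E_j/k}(a_j\boxtimes b_j),\qquad a_j\in\CH^{n-i_j}(Z_{E_j}),\quad b_j\in\CH^{i_j}(Z_{E_j}).
\]
Pushing $a_j$ and $b_j$ forward along the graph $Z_{E_j}\to Z\times B_{E_j}$ gives morphisms
\[
h(Z)\xrightarrow{\ \alpha_j\ }h(B_{E_j})\otimes\LL^{i_j}\xrightarrow{\ \beta_j\ }h(Z).
\]
They act by $\alpha_j(x)=\pi_*(a_j\cdot x_{E_j})$ and $\beta_j(y)=N_{E_j/k}(b_j\cdot\pi^*y)$. Base change and the projection formula give
\[
\sum_j\beta_j\alpha_j(x)=p_{2*}([\Delta_{Z/B}]\cdot p_1^*x)=x.
\]
The same computation holds after taking the product with any smooth projective variety. By Manin's identity principle, $\sum_j\beta_j\alpha_j$ is the identity of $h(Z)$.
\end{proof}

\subsection{Comparison with $K$-theory}\label{sect:Ktheory}
Let $X$ be a smooth projective variety of dimension $n$ such that $\ol X$ is paved by affine spaces. The group $\CH(\ol X)$ is free on the cell closures, and correspondences on $\ol X$ are the same as endomorphisms of $\CH(\ol X)$. Let $\pi_i\in\CH^n(\ol X\times\ol X)$ be the projector onto $\CH^i(\ol X)$. It is $\Gamma$-invariant.

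Let $F^\bullet$ be the filtration of $K_0(\ol X)$ by codimension of support. The natural surjection $\CH^i(\ol X)\to F^i/F^{i+1}$ has torsion kernel, so it is an isomorphism. For an $n$-dimensional subvariety $Z\subset\ol X\times\ol X$, define
\[
Z^*x=p_{1*}([Z]\cdot p_2^*x)\ \text{ on }\CH(\ol X),\qquad
u_Z(x)=p_{1*}([\O_Z]\cdot p_2^*x)\ \text{ on }K_0(\ol X),
\]
and extend linearly to cycles. The filtration and the map $\CH\to\gr K_0$ are compatible with products, pullback and pushforward \cite[Example 15.1.5]{Fu}. Hence $u_Z$ preserves $F^\bullet$ and induces $Z^*$ on the associated graded group.

\begin{prop}\label{prop:projector}
If $\pi_i$ comes from $\CH^n(X\times X)$, then the $\Gamma$-lattice $\CH^i(\ol X)$ is a direct summand of $K_0(\ol X)$.
\end{prop}

\begin{proof}
By hypothesis, $\pi_i$ is represented by a $\Gamma$-invariant cycle $Z$. The operator $u=u_Z$ is $\Gamma$-equivariant. Since $u^2-u$ raises the filtration, it is nilpotent. So the commutative ring $\Z[u]$ contains an idempotent $e$ congruent to $u$ modulo $u^2-u$.

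This idempotent is equivariant and filtered, and it induces $\pi_i$. Its image is therefore a summand of $K_0(\ol X)$ whose associated graded module is $\CH^i(\ol X)$, concentrated in one degree. Thus the image is isomorphic to $\CH^i(\ol X)$.
\end{proof}

\begin{rem}
If $X$ has a full exceptional collection in the sense of \cite{BDM}, then $K_0(\ol X)$ is a permutation module. In that case $\pi_i$ can descend only if $\CH^i(\ol X)$ is invertible.
\end{rem}

\section{Motives of arithmetic toric varieties}\label{sect:toric}

A \emph{toric $T$-variety} is a normal variety on which the torus $T$ acts faithfully with a dense orbit. That orbit is a $T$-torsor, and the variety is \emph{neutral} if the torsor is trivial. From now on, $X$ is a smooth projective toric $T$-variety of dimension $n$.

\subsection{The split case}
Our reference is \cite{CLS}. The split variety $\ol X$ is paved by affine spaces. Let $M$ be its character lattice, $\Sigma$ its fan, and $D$ the free abelian group on the rays. There is an exact sequence
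\begin{equation}\label{eq:pic}
0\to M\to D\to\Pic(\ol X)\to0.
\end{equation}
The Stanley--Reisner ring $\Z[\Sigma]$ is the quotient of $\Sym D$ with basis the monomials supported on cones. It is a free graded $\Sym M$-module, and $\Z[\Sigma]/M\Z[\Sigma]=\CH^*(\ol X)$. All of this is compatible with the finite group $\Aut(\Sigma)$, which permutes the monomial basis.

\begin{lem}\label{lem:filtrations}
There is a graded $\Aut(\Sigma)$-module with two stable filtrations, finite in each degree, whose associated graded modules are
\[
\CH^*(\ol X)\otimes\Sym D\qquad\text{and}\qquad\Z[\Sigma]\otimes\Sym\Pic(\ol X).
\]
\end{lem}

\begin{proof}
Take $W=\Z[\Sigma]\otimes_{\Sym M}\Sym D$. Since $\Z[\Sigma]$ is free over $\Sym M$, filtering the second factor by degree gives the quotients
\[
\Z[\Sigma]\otimes_{\Sym M}(\Sym^{\ge j}D/\Sym^{>j}D)=\CH^*(\ol X)\otimes\Sym^jD.
\]
The sequence \eqref{eq:pic} splits as a sequence of abelian groups, so $\Sym D$ is also free over $\Sym M$. Filtering the first factor by degree therefore gives the quotients $\Z[\Sigma]_j\otimes\Sym\Pic(\ol X)$.
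\end{proof}

\subsection{Twisted forms}
The group $\Gamma$ acts on the lattices above through $\Aut(\Sigma)$. Twisting the split variety by this action gives a neutral toric $T$-variety $X_0$. If $\xi$ is the open orbit of $X$, then $X=\xi\times^TX_0$.

Dual to \eqref{eq:pic} is an exact sequence of $k$-tori
\[
1\to S\to R\to T\to1
\]
with $R$ quasi-split. Cox's quotient construction \cite[\S5.1]{CLS} is $\Aut(\Sigma)$-equivariant. It therefore descends to an $R$-equivariant $S$-torsor $U\to X_0$, where $U$ is open in a linear representation of $R$.

We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(Voskresenski\u\i\ \cite{Vo}; see also \cite{CTS}.)} The lattice $\Pic(\ol X)$ is flasque. It is stably permutation if and only if $T$ is stably rational.
\item \textup{(Saltman \cite{Sa}.)} The lattice $\Pic(\ol X)$ is invertible if and only if $T$ is retract rational.
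\item \textup{(Merkurjev--Panin \cite{MP}.)} The lattice $K_0(\ol X)$ is always invertible.
\end{enumerate}
\end{thm}

Also, $X$ is neutral as soon as it has a rational point \cite{VK}. Indeed, a smooth rational point yields a $k((t))$-point of $\xi$. The map $H^1(k,T)\to H^1(k((t)),T)$ is injective, because $L^\times$ is an equivariant direct factor of $L((t))^\times$ for a Galois splitting field $L$.

\begin{prop}\label{prop:decomposition}
If $T$ is retract rational, then $h(X)$ is of Severi--Brauer type. If moreover $X(k)\ne\emptyset$, then $h(X)$ is Artin--Tate.
\end{prop}

\begin{proof}
The character lattice of $S$ is invertible by Theorem~\ref{thm:known}(2). If $X(k)\neq\emptyset$, then $X\simeq X_0$, and we apply Theorem~\ref{thm:descent} with $B=\Spec k$.

In general, choose $S'$ such that $Q=S\times S'$ equals $R_{A/k}\gm$ for an \'etale algebra $A$. Consider the exact sequence
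\[
1\to Q\to R\times S'\to T\to1.
\]
Its connecting map sends $\xi$ to a class $\partial\xi\in H^2(k,Q)=\Br(A)$. Let $P$ be a Severi--Brauer $A$-scheme with this class, and put $B=R_{A/k}P$.

There is an $A$-morphism $B_A\to P$, so $\partial\xi$ vanishes in $H^2(B,Q)=H^2(B_A,\gm)$. Hence the $T$-torsor $\xi\times B$ over $B$ lifts to $R\times S'$, and by projection to an $R$-torsor $\tilde\xi$. Twisting $U\to X_0$ gives an $S$-torsor
\[
\tilde\xi\times^RU\longrightarrow\tilde\xi\times^RX_0=X\times B,
\]
whose source is open in a vector bundle over $B$. By Theorem~\ref{thm:descent}, $h(X\times B)$ is of Severi--Brauer type.

It remains to split off $h(X)$. The torsor $\xi$ is trivial over $k(X)$, so $B$ has a $k(X)$-point. Let $\gamma\in\CH(X\times B)$ be the class of its closure, and let $p\colon X\times B\to X$ be the projection. Then $p_*\gamma=[X]$. By the projection formula, the correspondence $p_*(\gamma\cdot-)$ is a left inverse of $p^*\colon h(X)\to h(X\times B)$.
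\end{proof}

\subsection{Zero-cycles supported on a surface}
The next result does not require a rational point.

\begin{prop}\label{prop:surface}
Suppose $\CH_0(Y_{k(X)})\to\CH_0(X_{k(X)})$ is surjective for some closed subset $Y\subset X$ of dimension at most $2$. Then $T$ is retract rational.
\end{prop}

\begin{proof}
Apply the hypothesis to the generic point and take closures, as in \cite{BS}. We find that the diagonal of $X\times X$ is rationally equivalent to a cycle each of whose components $Z$ satisfies
\begin{equation}\label{eq:cases}
p_1(Z)\neq X\qquad\text{or}\qquad\dim p_2(Z)\le2.
\end{equation}
Passing to the perfect closure of $k$ preserves this decomposition, the group $\Gamma$, and the lattices $\Lambda=\Pic(\ol X)$ and $K_0(\ol X)$. We may thus assume that $k^s$ is algebraically closed.

By Theorem~\ref{thm:known}(2), it suffices to factor the identity of $\Lambda$ equivariantly through an invertible lattice. Let $Z$ be a geometric component of our cycle, with stabilizer $\Gamma'\subset\Gamma$. We will show that $Z^*\colon\Lambda\to\Lambda$ factors $\Gamma'$-equivariantly through an invertible $\Gamma'$-lattice. The sum of its conjugates then factors through the induced $\Gamma$-lattice. Summing over orbits, with multiplicities, gives the required factorization of the identity.

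In the first case of \eqref{eq:cases}, the image of $Z^*$ consists of divisor classes supported on the irreducible set $p_1(Z)$. It is therefore zero or a copy of $\Z$ with trivial action.

In the second case, put $W=p_2(Z)$ and $u=u_Z$. We claim that there is a $\Gamma'$-invariant class $w\in F^2$ such that
\begin{equation}\label{eq:claim}
u(x)=d(x)\,w\qquad\text{for all }x\in F^2,
\end{equation}
where $d\colon F^2\to\CH^2(\ol X)\to\Z$ is intersection with $W$ if $\dim W=2$, and $d=0$ otherwise.

The ring $\CH^*(\ol X)$ is generated by very ample divisor classes. So $F^2$ is spanned by the products $x=\prod_{s=1}^m(1-[L_s^{-1}])$ with $m\ge2$ and each $L_s$ very ample. Represent $x$ by the Koszul complex of general sections of the $L_s$.

If $m>\dim W$, these sections have no common zero on $W$. The complex is then exact on $Z$, and $u(x)=0=d(x)$. This settles the claim when $\dim W\le1$, with $w=0$.

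Suppose that $m=\dim W=2$. Let $W^\circ\subset W$ be the open set where $W$ is smooth and $Z\to W$ is flat. By Bertini's theorem, the sections cut out $d(x)$ reduced points of $W$, all in $W^\circ$. By flatness, $u(x)$ is the sum of the classes $p_{1*}[\O_{Z_y}]$ over these points $y$. Euler characteristics are constant in flat families, and the Euler pairing on $K_0(\ol X)$ is nondegenerate. Hence $w=p_{1*}[\O_{Z_y}]$ does not depend on $y\in W^\circ$, and in particular it is $\Gamma'$-invariant. It lies in $F^2$ because $\dim Z_y=n-2$. This proves \eqref{eq:claim}.

Now $F^1/F^2=\Lambda$ is flasque, so $d$ extends to a $\Gamma'$-invariant homomorphism $\tilde d\colon F^1\to\Z$. By \eqref{eq:claim}, the map $x\mapsto u(x)-\tilde d(x)w$ vanishes on $F^2$. It thus defines an equivariant map $v\colon\Lambda\to K_0(\ol X)$. Since $u$ induces $Z^*$ on $\Lambda$ and $c_1(w)=0$, the composition
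\[
\Lambda\xrightarrow{\ v\ }K_0(\ol X)\xrightarrow{\ c_1\ }\Lambda
\]
is $Z^*$. The middle lattice is invertible by Theorem~\ref{thm:known}(3).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:decomposition} gives (1)$\Rightarrow$(2), and Lemma~\ref{lem:motives}(1) gives (2)$\Rightarrow$(3). Applying Lemma~\ref{lem:lattices}(3) to $F^\bullet$ gives (3)$\Rightarrow$(4). Under (4), the lattice $\Pic(\ol X)$ is a summand of $K_0(\ol X)$, so Theorem~\ref{thm:known} yields (1).

Now let $X(k)\ne\emptyset$. Proposition~\ref{prop:decomposition} gives (1)$\Rightarrow$(5). Lemma~\ref{lem:motives}(3), applied to $h(X)\otimes h(X)$, gives (5)$\Rightarrow$(6). The implication (6)$\Rightarrow$(7) holds because $\pi_1$ is invariant. Proposition~\ref{prop:projector} and Theorem~\ref{thm:known} give (7)$\Rightarrow$(1).

Finally, under (5), Lemma~\ref{lem:motives}(3) shows that the degree map $\CH_0(X_F)\to\Z$ is an isomorphism for every $F$. Thus (8) holds with $Y$ a rational point. Proposition~\ref{prop:surface} gives (8)$\Rightarrow$(1).
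\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $T$ be retract rational. By Theorem~\ref{thm:main} and Lemma~\ref{lem:lattices}(2), both filtrations of Lemma~\ref{lem:filtrations} have invertible quotients in each degree. Both split by Lemma~\ref{lem:lattices}(3), which proves the formula. In degree $i$ it reads
\[
\CH^i(\ol X)\oplus\bigoplus_{j<i}\CH^j(\ol X)\otimes\Sym^{i-j}D\ \simeq\ \bigoplus_{j\le i}\Z[\Sigma]_j\otimes\Sym^{i-j}\Pic(\ol X).
\]
If $T$ is stably rational, the right side is stably permutation by Theorem~\ref{thm:known}(1) and Lemma~\ref{lem:lattices}(2). By induction on $i$ and Lemma~\ref{lem:lattices}(1), so is $\CH^i(\ol X)$. The converse follows from the case $i=1$. The statement about motives follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:motives}(2).
\end{proof}

For an arbitrary torus we can say exactly at which primes the decomposition fails. Let $G$ be the image of $\Gamma$ in $\Aut(\Sigma)$. For a prime $p$, let $k_p$ be the fixed field of a Sylow $p$-subgroup $G_p\subset G$.

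\begin{cor}\label{cor:local}
Suppose $X(k)\neq\emptyset$. The motive of $X$ with $\Z_{(p)}$-coefficients is Artin--Tate if and only if $T_{k_p}$ is retract rational.
\end{cor}

\begin{proof}
Since $[k_p:k]$ is prime to $p$, the motive of $X$ is $p$-locally a summand of that of $X_{k_p}$ viewed as a $k$-scheme. Theorem~\ref{thm:main} thus gives one implication.

Conversely, suppose that the $p$-local motive is Artin--Tate. Then multiplication by some integer prime to $p$ on $\Pic(\ol X)$ factors through a permutation lattice. Multiplication by $|G_p|$ factors through a free $\Z[G_p]$-module. Hence $\Pic(\ol X)$ is invertible over $k_p$.
\end{proof}

\section{Applications and examples}\label{sect:examples}

\subsection{Rost nilpotence}
We use Rost's lemma in the following form \cite[Theorem 3.1]{Br}. Let $f$ be an endomorphism of the motive of a smooth projective variety $X$ of dimension $n$. If $f_{k(x)}=0$ for every point $x\in X$, then $f^{n+1}=0$.

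\begin{cor}\label{cor:rost}
Let $X$ be a smooth projective toric $T$-variety of dimension $n$, with $T$ retract rational. If $f\in\CH^n(X\times X)$ vanishes over some field extension, then $f^{n+1}=0$ under composition of correspondences.
\end{cor}

\begin{proof}
The Chow groups of a split toric variety do not change under field extension. So $f$ vanishes over every separably closed extension of $k$. Let $F=k(x)$ for a point $x\in X$. Then $X(F)\ne\emptyset$ and $T_F$ is retract rational, so $h(X_F\times X_F)$ is Artin--Tate. By Lemma~\ref{lem:motives}(3), $f_F=0$, and Rost's lemma applies.
\end{proof}

\subsection{Small splitting groups}
Endo and Miyata \cite{EM} proved that every flasque $G$-lattice is invertible if all Sylow subgroups of $G$ are cyclic. Thus conditions (1)--(4) of Theorem~\ref{thm:main}, as well as Rost nilpotence, hold for every smooth projective toric variety over $\mathbb R$, over $\mathbb C((t))$, or over a finite field.

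\begin{cor}\label{cor:finite}
Let $X$ be a smooth projective toric variety over a finite field $k$. Then $h(X)$ is Artin--Tate and $\CH^i(X)\simeq\CH^i(\ol X)^\Gamma$. For every prime $\ell\neq\operatorname{char}k$ and every $i$, the cycle class map
\[
\CH^i(X)\otimes\Z_\ell\longrightarrow H^{2i}(X,\Z_\ell(i))
\]
is an isomorphism.
\end{cor}

\begin{proof}
By Lang's theorem $X$ is neutral, so Theorem~\ref{thm:main} and Lemma~\ref{lem:motives} give the first two assertions. The odd cohomology of $\ol X$ vanishes, and $H^{2i}(\ol X,\Z_\ell(i))=\CH^i(\ol X)\otimes\Z_\ell$. The Hochschild--Serre spectral sequence identifies the invariants of this group with $H^{2i}(X,\Z_\ell(i))$.
\end{proof}

\begin{ex}
Let $G$ be cyclic of order $23$, and let $M$ be a nonprincipal ideal of $\Z[\zeta_{23}]$. The corresponding torus is retract rational but not stably rational \cite{Vo}. The motive of any smooth projective equivariant compactification is therefore Artin--Tate. By Theorem~\ref{thm:formula}, it is not a sum of twists of motives of \'etale algebras, even stably.
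\end{ex}

\subsection{Symmetric fans}
Every finite group is a Galois group over some field. The lattice statements in Theorems~\ref{thm:main} and~\ref{thm:formula} therefore apply to the action of any $G\subset\Aut(\Sigma)$ on the cohomology of a complex smooth projective toric variety. For example, if $H^2(X,\Z)$ is invertible or stably permutation, then so is every $H^{2i}(X,\Z)$.

\begin{cor}\label{cor:fano}
Let $X$ be a smooth complex toric Fano variety and $G\subset\Aut(\Sigma)$. Then $H^*(X,\Z)$ is a permutation $G$-module if and only if $H^2(X,\Z)$ is invertible.
\end{cor}

\begin{proof}
Necessity is clear. If $H^2(X,\Z)$ is invertible, then $H^*(X,\Z)\simeq K_0(X)$ as $G$-modules by Theorem~\ref{thm:main}. Wuebben \cite{Wu} proves that $X$ has a full exceptional collection permuted by $\Aut(\Sigma)$. Its classes form a $G$-stable basis of $K_0(X)$.
\end{proof}

We end with an example in which the derived category decomposes but the motive does not.

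\begin{ex}\label{ex:biquadratic}
Let $k$ have characteristic zero, let $L/k$ be biquadratic with group $G$, and let $T$ be the three-dimensional torus of elements of norm one. For any smooth projective equivariant compactification $X$, one has
\[
H^1(G,\Pic(\ol X))\simeq H^3(G,\Z)\simeq\Z/2
\]
by \cite{CTS}. Hence $T$ is not retract rational. Lin, Zhang and Zhang \cite{LZZ} exhibit such a compactification, in split form, with a $G$-stable full exceptional collection of twenty line bundles. By the descent theorem of \cite{BDM}, the corresponding $k$-variety $X$ has a full exceptional collection.

Nevertheless, Theorem~\ref{thm:main} shows that the motive of $X$ is not of Severi--Brauer type. The invariant class $\pi_1\in\CH^3(\ol X\times\ol X)$ is not defined over $k$, nor over any extension of $k$ linearly disjoint from $L$. Finally, the zero-cycles of this threefold are not universally supported on any proper closed subset. In particular, the dimension bound in Theorem~\ref{thm:main}(8) cannot be raised to $3$.
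\end{ex}

\end{document}
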